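\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\mt}{{\mathfrak t}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\h}{\hbar}
\newcommand{\dia}{\diamond}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\dd}{{\rm d}}
\newcommand{\tPi}{\widetilde{\Pi}}
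\newcommand{\reg}{{\rm reg}}
\newcommand{\Diff}{{\rm Diff}}

\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}

\title{The dualizing bimodule of a quantized variety\\
and the canonical Poisson module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex variety or a complex manifold, and let $\cA$ be
any formal deformation of $\cO_X$, as a sheaf of algebras or as an algebroid.
We give an explicit isomorphism between the dualizing bimodule of $\cA$ and
the Kontsevich quantization of the canonical bundle with its modular Poisson
connection. For affine $X$ with trivial canonical bundle this recovers
Dolgushev's formula for the Nakayama automorphism. We deduce that the
dualizing bimodule and the canonical Poisson module have the same order.
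The description extends to normal Cohen--Macaulay affine varieties, and an
example shows that normality is needed.
\end{abstract}

\section{Introduction}

Hamiltonian vector fields act on top degree forms, and this makes the
canonical bundle $K_X$ of a smooth Poisson variety a Poisson module
\cite{BZ}, \cite{ELW}, \cite{P}. When $K_X$ is trivial, this module is
described by A. Weinstein's modular vector field \cite{W}. For an associative
algebra $A$ of dimension $d$, the part of $K_X^{-1}$ is played by
M. Van den Bergh's bimodule $U_A=HH^d(A,A\otimes A)$, which relates Hochschild
cohomology to Hochschild homology \cite{VB}. V. Dolgushev
\cite[Theorem 2]{D} connected the two objects when $X$ is smooth and affine
and $K_X$ is trivial. For a deformation quantization $A$ of such a variety,
$U_A$ is given by an automorphism, and he proved that it is the exponential of
the quantized modular vector field, up to an inner automorphism.

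Quantizations of general varieties are algebroids \cite{K1}, \cite{Y1}.
M. Kashiwara and P. Schapira \cite{KS} attached to such an algebroid $\cA$ a
dualizing bimodule $\om_\cA$, which deforms $K_X$ and gives the Serre functor
on a compact complex manifold. Dolgushev's theorem describes dualizing
bimodules locally. It does not determine them globally, since its local
isomorphisms are specified only up to central units, and so an unknown class in
$H^1(X,Z(\cA)^{\times})$ remains. We know of no earlier general determination
of $\om_\cA$ from the Poisson data.

Our main result (Theorem \ref{main}) is an explicit isomorphism
$$
Q(K_X)\ \cong\ \om_\cA\,,
$$
where $Q$ is the quantization of Poisson line bundles by Kontsevich's formula.
It holds for every smooth variety or complex manifold $X$, every complete
local base, and every deformation $\cA$ of $\cO_X$, including those which move
the complex structure. It follows that $\om_\cA^{\otimes n}$ is trivial
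exactly when the Poisson module $K_X^{n}$ is trivial (Theorem \ref{order}), and
that in the generically symplectic case $\om_\cA$ is a two-sided ideal
quantizing the degeneracy divisor. Because $X$ need not be affine, the result
applies to the smooth locus of a singular variety. In this way we compute
$U_A$ for all deformations of normal Cohen--Macaulay affine varieties
(Theorem \ref{sing}).

Three ideas are taken from \cite{D}: adjoining a variable $t$, using the
volume form $t^{-2}\dd t\wedge\mu$, and observing that Kontsevich's graphs do
not see the coordinate $\log t$. We also use the fact that B. Shoikhet's
morphism turns Poisson traces into traces \cite{Sh}, \cite{D1}. The new step is
to apply it to a trace of weight one in $t$. This gives a formula for the
isomorphism, and the formula commutes with the Fedosov connection. Line bundles
and bimodules over star products were quantized earlier in \cite{JSW},
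\cite{BW} and \cite{BDW}.

Section 2 fixes notation, recalls the formality theorems and constructs $Q$.
Section 3 treats the canonical Poisson module. In Section 4 we define
$\om_\cA$, compare it with $U_A$ and state Theorem \ref{main}. Its consequences
for the powers of $\om_\cA$ are drawn in Section 5, and its proof occupies
Section 6. Section 7 deals with singular varieties and Section 8 with related
work and remaining questions. The Appendix gives the dictionary between
algebroids and Maurer--Cartan elements.

\section{Preliminaries}

Until Section 7, $X$ is a smooth separated algebraic variety over $\bbC$ or a
complex manifold, connected and of dimension $d$. An open subset is called
\emph{small} if it is affine, respectively Stein and relatively compact.

Let $R$ be a complete local Noetherian $\bbC$-algebra with maximal ideal $\mm$
and residue field $\bbC$, for instance $\bbC[[\h]]$. We put
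$F_R=\varprojlim F\otimes R/\mm^N$. Tensor products over $R$ are completed, and
a differential operator over $R$ has locally finite order modulo each $\mm^N$.
We often use that a map of complete flat $R$-modules (or complexes) is an
isomorphism (or quasi-isomorphism) if it is one modulo $\mm$.

A \emph{deformation} $\cA$ of $\cO_X$ is an $R$-linear algebroid which admits
the following presentation. There is a cover by small open sets $V_i$, with an
object $i$ over $V_i$. The sheaf $\cA(i,j)$ of morphisms from $j$ to $i$ is
identified with $\cO_R$ on $V_i\cap V_j$. The compositions
$\cA(i,j)\times\cA(j,k)\to\cA(i,k)$ are bidifferential operators which reduce
modulo $\mm$ to the product of functions. A bimodule $M$ consists of sheaves
$M(i,j)$ with compatible left and right compositions. For a cover with one
element these are a star product and a bimodule over it.

We now recall Fedosov resolutions (see \cite{D1}, \cite{BGNT}). In the analytic
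case let $\Om$ be the sheaf of smooth complex forms on $X$. In the algebraic
case choose a torsor $p:Z\to X$ under a vector bundle with $Z$ affine, and put
$\Om=p_*\Om^{\bullet}_Z$. Such a torsor exists by the Jouanolou--Thomason lemma
\cite[Section 4]{Wb}; for affine $X$ we take $Z=X$. After extending scalars to
$\Om^0$, the algebra of infinite jets of $\cO_X$ can be identified with the
completed symmetric algebra $\cJ$ of $T^*X$. We fix an identification inducing
the identity on the associated graded algebra. A local frame of $T^*X$ gives
$\cJ=\Om^0[[y^1,\dots,y^d]]$, and the canonical flat connection on jets becomes
$$
D=\dd+\La\,,
$$
where $\dd$ acts on the coefficients and $\La$ is a $1$-form with values in
vector fields in $y$.

Jets of tensor fields and of polydifferential operators become the
corresponding \emph{fiberwise} objects, that is, $\Om^0$-linear objects in the
variables $y$. The connection $D$ acts on them through $\La$. For a vector
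bundle $F$, the forms with values in the jets of $F$ give a resolution of $F$;
in the algebraic case one uses that $Z$ is locally $X\times{\mathbb A}^r$. The
terms of this resolution have no higher cohomology on $X$ or on small open sets.

Let $\cT$ and $\cC$ be the sheaves of fiberwise polyvector fields and
normalized polydifferential operators, with the usual shifted gradings. We have
differential graded Lie algebras (DGLAs)
$$
\mt=\big(\G(X,\Om(\cT)),\,D\big)\,,\qquad
\mc=\big(\G(X,\Om(\cC)),\,D+\pa\big)\,,
$$
where $\pa$ is the Hochschild differential. We use the local formality
theorems in the following form (see also \cite[Section 3]{D1}).

\begin{teo}[M. Kontsevich \cite{K}, B. Shoikhet \cite{Sh}]
\label{formality}
On the formal affine space of any dimension $N$ there is an $L_\infty$
quasi-isomorphism $\cK$ from polyvector fields to normalized polydifferential
operators. There is also a morphism $\cS$ of $L_\infty$-modules from Hochschild
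chains, on which polyvector fields act through $\cK$, to exterior forms with
zero differential, on which they act by the Lie derivative $\cL$. Moreover:
\begin{enumerate}
\item The structure maps of $\cK$ and $\cS$ are $GL_N$-equivariant
polydifferential operators with constant coefficients. The map $\cK_1$ is the
Hochschild--Kostant--Rosenberg (HKR) map, and $\cS_0$ is the identity on
functions.
\item $\cK_n(\ga_1,\dots,\ga_n)(a_1,\dots,a_m)$ is a sum over graphs with
vertices $\ga_i,a_j$, with weights independent of $N$. Every edge goes from
some $\ga_i$ to a different vertex and carries a summation index. The index
selects a component of the source and a partial derivative of the target.
\item For $n\ge2$, the map $\cK_n$ vanishes if all its arguments are vector
fields, or if one of them is an affine vector field or a constant function.
\end{enumerate}
\end{teo}

The last property is usually stated for linear vector fields. The case of
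constant vector fields follows by differentiation. The case of constant
functions, like normalization, holds because a graph with several vertices, one
of them isolated, has weight zero.

Extend $\cK$ linearly over $\Om$ and twist it by $\La$. A change of frame
conjugates $\La$ and adds a form with values in linear vector fields. By
properties 1 and 3 the result is therefore a global $L_\infty$
quasi-isomorphism from $\mt$ to $\mc$.

A \emph{twisted Poisson structure} is a Maurer--Cartan element
$\Pi\in\mm\mt_R$. It has three components,
$$
\Pi=\pi+\xi+b\,,
$$
a fiberwise bivector, a $1$-form with values in vector fields, and a $2$-form
with values in $\cJ$. The jet of an ordinary formal Poisson structure is an
example, with $\xi=b=0$. The image $\cK_*\Pi\in\mm\mc_R$ is given locally by
\begin{equation}
\label{push}
\La+\cK_*\Pi=\sum_{n\ge1}\frac1{n!}\,\cK_n(\La+\Pi,\dots,\La+\Pi)\,.
\end{equation}

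A Maurer--Cartan element of $\mm\mc_R$ is the same as a triple $(\dia,\n,B)$.
Here $\dia$ is an associative product on $\cJ_R$ deforming the usual one, $\n$
is a connection deforming $D$ and a derivation of $\dia$, and
$B\in\mm\Om^2(\cJ)_R$ satisfies
$$
\n^2=[B,\cdot\,]_\dia\,,\qquad \n B=0\,.
$$
We normalize Poisson brackets so that, for $\cK_*\Pi$, the commutator
$[a,a']_\dia$ equals $\{a,a'\}$ to first order in $\pi$.

Such a triple defines an algebroid. Its local objects are the forms
$\al\in\mm\Om^1(\cJ)_R$ with $B+\n\al+\al\dia\al=0$. Its morphisms, composed by
$\dia$, are
\begin{equation}
\label{hom}
\cA(\al,\be)=\{x\in\cJ_R:\ \n_{\al\be}x=0\}\,,\qquad
\n_{\al\be}x=\n x+\al\dia x-x\dia\be\,.
\end{equation}
The algebroid of $\cK_*\Pi$ is denoted by $\cA_\Pi$. The next statement is a
version of the known classification \cite{K1}, \cite{BGNT}, \cite{Y1}. We prove
it in the Appendix.

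\begin{pred}
\label{dict}
Over a small open set objects exist, and any two objects $\al,\be$ are
isomorphic. There is a fiberwise differential operator $g\equiv1$ modulo $\mm$
with $g\n_{\al\be}g^{-1}=D$. These operators identify the sheaves
$\cA(\al,\be)$ with $\cO_R$ and make the algebroid a deformation of $\cO_X$.
Every deformation of $\cO_X$ is equivalent to $\cA_\Pi$ for some $\Pi$.
\end{pred}

If $\cA$ is equivalent to $\cA_\Pi$, we say that $\Pi$ \emph{represents the
Kontsevich class} of $\cA$, and we identify the two algebroids.

\subsection{Quantization of Poisson line bundles}

Let $L$ be a line bundle. Identify its jets with $L\otimes\cJ$ by a
$\cJ$-linear map which is the identity at $y=0$. A local frame $t$ of $L$ gives
$$
\bigoplus_{n\in\bbZ}L^n\otimes\cJ=\cJ[t,t^{-1}]\,.
$$
We write $t=e^s$ and use $(y,s)$ as affine coordinates. The eigenvalue of
$\pa_s=t\pa_t$ is called the \emph{weight}. The canonical connection is
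$\dd+\widetilde\La$, where $\widetilde\La$ has weight zero and differs from
$\La$ by a multiple of $\pa_s$.

Define $\mt_L$ and $\mc_L$ like $\mt$ and $\mc$, using polyvector fields and
operators of weight zero in $(y,s)$. There are DGLA morphisms
$$
\rho:\mt_L\to\mt\,,\qquad\rho:\mc_L\to\mc\,.
$$
The first discards the terms containing $\pa_s$, and the second restricts
operators to functions of weight zero. Rescaling the frame $t$ commutes with
$\pa_{y^i}$ and $\pa_s$, and it adds to $\widetilde\La$ a form with values in
constant vector fields. Hence Theorem \ref{formality} in dimension $d+1$ gives,
as before, a global $L_\infty$-morphism from $\mt_L$ to $\mc_L$.

\begin{defi}
A \emph{Poisson line bundle} over $\Pi$ is a line bundle $L$ with a
Maurer--Cartan element $\tPi\in\mm(\mt_L)_R$ such that $\rho\tPi=\Pi$.
\end{defi}

For an ordinary formal Poisson structure, a flat contravariant connection on
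$L_R$ vanishing modulo $\mm$ extends the bracket to the graded algebra
$\bigoplus L^n_R$. The jet of the extended bracket is such an element $\tPi$.

\begin{lem}
\label{graphs}
If $\ga_1,\dots,\ga_n$ have weight zero, then
$$
\rho\,\cK_n(\ga_1,\dots,\ga_n)=\cK_n(\rho\ga_1,\dots,\rho\ga_n)\,.
$$
If $\ga_1$ has any weight and is divisible by $\pa_s$, while
$\ga_2,\dots,\ga_n$ have weight zero, then $\cK_n(\ga_1,\dots,\ga_n)$ vanishes
on functions of weight zero.
\end{lem}
{\bf Proof.} An edge with index $s$ contributes zero if its target has weight
zero. In the first case only the indices $1,\dots,d$ survive, and the weights
of graphs do not depend on the dimension. In the second case some edge with
index $s$ leaves $\ga_1$, and it ends at another vertex. $\Box$

\medskip
Thus $\cK_*\tPi$ extends the triple $(\dia,\n,B)$ of $\cK_*\Pi$ to all weights,
with the same $B$. We put
$$
Q^n(L)(\al,\be)=\{q\in (L^n\otimes\cJ)_R:\ \n_{\al\be}\,q=0\}\,,\qquad
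Q(L)=Q^1(L)\,.
$$
The connection $\n_{\al\be}$ is flat, and its de Rham complex deforms a
resolution of $L^n$. So $Q^n(L)$ is an $R$-flat $\cA_\Pi$-bimodule with
reduction $L^n$. The products $Q^n(L)\otimes_\cA Q^m(L)\to Q^{n+m}(L)$ are
isomorphisms, as one sees modulo $\mm$. Hence $Q(L)$ is invertible and $Q^n(L)$
is its $n$-th power.

Up to isomorphism, $Q(L)$ does not depend on the identification of the jets of
$L$. Indeed, join two identifications linearly with a parameter $\lambda$, and
repeat the construction with forms on $Z\times{\mathbb A}^1$, respectively
$X\times{\mathbb R}$. By Lemma \ref{graphs} the part of weight zero does not
involve $\lambda$. Evaluation at $\lambda=0$ and $\lambda=1$ gives bimodule
maps which are the identity modulo $\mm$.

Let us compute $Q(L)$ in the setting of \cite{D}. Suppose that $X$ is affine
and $\Pi$ is the jet of an ordinary formal Poisson structure. Fix a global
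object $\al$ and put $A=\G(X,\cA(\al,\al))$. The gauge transformation by $\al$
replaces $(\n,B)$ by $(\n_{\al\al},0)$. A Poisson vector field $w\equiv0$
modulo $\mm$ is sent to a cocycle by the first structure map $\cK_1^\Pi$ of the
morphism twisted by $\Pi$. Adding the coboundary of an element of $\mm\cJ_R$,
we remove the $1$-form component of this cocycle. What remains is a derivation
$\cD_w$ of $A$. This is the construction of \cite[Section 2.1]{D}.

\begin{pred}
\label{trivial}
In this setting, suppose that $L$ has a generator $\ell$ with
$\{\ell,f\}=w(f)\ell$. Then $Q(L)$ has a free generator $e$ such that
$ea=\exp(\cD_w)(a)\,e$ for $a\in A$.
\end{pred}
{\bf Proof.} Choose the identification for which $t$ is the jet of $\ell$. Then
$s$ is a flat global element of $\cJ[[s]]$, and its coboundary is
$[\tPi,s]=\pm w$. Put $\hat s=\cK_1^{\tPi}(s)$. We have
$\pa_s\hat s=\cK_1^{\tPi}(1)=1$ and $\hat s\equiv s$ modulo $\mm$, so
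$\hat s\in s+\mm\cJ_R$.

Since $\cK_1^{\tPi}$ is a chain map, Lemma \ref{graphs} shows that $\rho$ sends
the coboundary of $\hat s$ to $\pm\cK_1^\Pi(w)$. By the definition of $\cD_w$
there is then $z\in\hat s+\mm\cJ_R$ with $\n_{\al\al}z=0$ and
$[z,a]_\dia=\cD_w(a)$ for $a\in A$. The sign is fixed by $\{s,f\}=w(f)$. The
series $e=\exp_\dia(z)$ converges in the $(s,\mm)$-adic topology. It is flat,
it satisfies $\pa_se=e$, and it reduces to $t$. So it generates $Q(L)$, and
conjugation by $e$ is $\exp(\cD_w)$. $\Box$

\section{The canonical Poisson module}

Take $L=K_X$. Its jets are the fiberwise top forms, so we may use the
identification
$$
t=\dd y^1\wedge\dots\wedge\dd y^d\,.
$$
Write $\theta_i$ for the odd variable $\pa_{y^i}$, and let
$\Delta=\sum_i\pa_{y^i}\,\pa/\pa\theta_i$ be the divergence of fiberwise
polyvector fields. Put
\begin{equation}
\label{kappa}
\ka(\ga)=\ga+\pa_s\wedge\Delta\ga\,.
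\end{equation}

\begin{pred}
\label{lift}
The map $\ka:\mt\to\mt_{K_X}$ is a DGLA morphism with $\rho\ka={\rm id}$. Its
image consists of the elements which are divergence free for the volume form
$e^{-s}\dd s\wedge\dd y^1\wedge\dots\wedge\dd y^d$.
\end{pred}
{\bf Proof.} For $\ga,\ga'\in\cT$, the divergence of $\ga+\pa_s\wedge\ga'$ is
$\Delta\ga-\ga'-\pa_s\wedge\Delta\ga'$. As $\Delta^2=0$, it vanishes exactly
when $\ga'=\Delta\ga$. Divergence free polyvector fields form a Lie subalgebra,
and $\ka$ is inverse to the restriction of $\rho$ to it. So $\ka$ preserves
brackets. It is $GL_d$-equivariant, hence independent of the frame. For a
vector field $\ga$, the action of $\ka(\ga)$ on $t\cJ$ is the Lie derivative of
top forms. Thus $\widetilde\La=\ka(\La)$, and $\ka$ commutes with the
differentials. $\Box$

\begin{defi}
The \emph{canonical Poisson module} of $\Pi$ is the line bundle $K_X$ with the
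element $\tPi=\ka(\Pi)$.
\end{defi}

For an ordinary Poisson structure, the identity $[\ka\pi,f]=\ka[\pi,f]$ shows
that this is the usual structure $\{f,\mu\}=\cL_{\{f,\cdot\}}\mu$. If $\mu$ is
a volume form, then $\{\mu,f\}=v(f)\mu$, where $v$ is the modular vector field.
Its sign is that of \cite{D}: the bivector $\pi+t\pa_t\wedge v$ is divergence
free for $t^{-2}\dd t\wedge\mu$.

The following property of $K_X$ is the one used in the proof of the main
theorem.

\begin{lem}
\label{exact}
Let $\ga$ be a vector field (respectively a bivector) in the image of $\ka$.
Let $\eta$ be a fiberwise function (respectively a $1$-form) of weight one in
$(y,s)$. Then $\cL_\ga\eta=\sum_{i=1}^d\pa_{y^i}u^i$, where the $u^i\in t\cJ$
depend $\cJ$-linearly on $\eta$.
\end{lem}
{\bf Proof.} As $\ga$ is divergence free, $\cL_\ga\eta$ is the divergence of a
vector field $u$, namely $\eta\ga$, respectively the contraction of $\ga$ with
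$\pm\eta$. For our volume form this divergence is
$\sum_i\pa_{y^i}u^i+(\pa_s-1)u^s$. The last term vanishes because $u$ has
weight one. $\Box$

\medskip
For any Poisson line bundle $L$, consider global forms with values in
polyvector fields of weight $n$, with the differential
$\dd+[\widetilde\La+\tPi,\cdot\,]$. Those divisible by $\pa_s$ form a
subcomplex. We denote the cohomology of the quotient by $HP^\bullet(\Pi,L^n)$,
placing functions in degree zero. For an ordinary Poisson structure it is the
hypercohomology of the Lichnerowicz complex
$(\wedge^\bullet TX\otimes L^n)_R$.

Elements of $HP^0(\Pi,L^n)$ are called \emph{Poisson sections}. They are the
horizontal elements of weight $n$ which Poisson commute with $\cJ$. We call
$L^n$ \emph{Poisson trivial} if it has a Poisson section whose reduction modulo
$\mm$ vanishes nowhere. We call $\Pi$ \emph{unimodular} if $K_X$ is Poisson
trivial.

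\section{The dualizing bimodule}

Differential operators act on top forms from the right by integration by parts.
In local coordinates,
\begin{equation}
\label{right}
(f\,\dd x)\cdot\sum_Ip_I\pa^I=\sum_I(-\pa)^I(fp_I)\,\dd x\,.
\end{equation}
If we think of $\mu$ as the functional $x\mapsto\int\mu x$, then $\mu\cdot P$
is its composition with $P$. Suppose that a sheaf $\cN$ is locally identified
with $\cO_R$, with differential operators $g$ as transition maps. Gluing copies
of $(K_X)_R$ by $\mu\mapsto\mu\cdot g^{-1}$ gives a sheaf $\cN^\vee$, which is
contravariant in $\cN$ with respect to differential operators. We write $l_a$
and $r_a$ for left and right composition with $a$.

\begin{defi}
The \emph{dualizing bimodule} of a deformation $\cA$ is
$$
\om_\cA(i,j)=\cA(j,i)^\vee\,,\qquad a\,\mu\,a'=\mu\cdot(l_{a'}r_a)\,.
$$
\end{defi}

This is the bimodule of \cite[Section 2.5]{KS}, where it is written as the
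$d$-th Ext sheaf over the differential operators of $\cA$. Its definition
involves no choices and no formality theorem. It is invertible, being a flat
deformation of $K_X$.

For an $R$-algebra $A$ deforming the functions on an affine variety of
dimension $d$, let
$$
U_A=HH^d(A,A\otimes_RA)\,.
$$
The cohomology is taken over $R$ for the outer bimodule structure, and the
inner structure makes $U_A$ a bimodule. In \cite{D}, $U_A$ is called the Van
den Bergh dualizing module. The next proposition is the algebraic counterpart
of a result of \cite[Section 2.5]{KS}.

\begin{pred}
\label{inverse}
Let $X$ be affine, let $A=(\cO(X)_R,*)$ be a star product algebra, and let
$\om_A$ be the module of global sections of its dualizing bimodule. Then
$HH^i(A,A\otimes_RA)=0$ for $i\ne d$, and $\om_A\otimes_AU_A\cong A$. This
isomorphism commutes with equivalences of star products and with restriction to
affine open subsets.
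\end{pred}
{\bf Proof.} By passing to the limit we may assume that $R$ is Artinian. The
vanishing holds modulo $\mm$, since the diagonal is a local complete
intersection of codimension $d$. So it holds over $R$.

Put $M=A\otimes_R\om_A=\G(X\times X,\cO_X\boxtimes K_X)_R$. As $\om_A$ is a
finitely generated projective right module, $HH^d(A,M)=\om_A\otimes_AU_A$. Let
$f_1,\dots,f_r$ generate the ideal of the diagonal, and consider the local
cohomology complex
$$
M\to\bigoplus_jM_{f_j}\to\bigoplus_{j<k}M_{f_jf_k}\to\cdots\,.
$$
All four actions of $A$ extend to it, because they are given by differential
operators. The localized terms have no Hochschild cohomology. It suffices to
see this modulo $\mm$, where some $f_j$ acts on the cohomology both invertibly
and by zero.

The local cohomology of $\cO_X\boxtimes K_X$ along the diagonal lies in degree
$d$. As a bimodule over the ring $\Diff(X)$ of differential operators it is
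$\Diff(X)$; this is Sato's description of differential operators by kernels
(see \cite[Section 1.7]{HTT}). Therefore
$$
HH^d(A,M)=HH^0(A,\Diff(X)_R)\,.
$$
Here the outer structure is $P\mapsto l_aPl_{a'}$ and the inner structure is
$P\mapsto r_{a'}Pr_a$. The operators commuting with all $l_a$ are the $r_c$
with $c\in A$, and $r_{a'}r_cr_a=r_{a*c*a'}$. So the right hand side is the
bimodule $A$. An equivalence of star products acts on $\Diff(X)_R$ by
conjugation, and all the steps commute with restriction. $\Box$

\medskip
We can now state the main result.

\begin{teo}
\label{main}
Let $X$ be a smooth complex variety or a complex manifold, let $\cA$ be any
deformation of $\cO_X$ over $R$, and let $\Pi$ represent its Kontsevich class.
Let $Q(K_X)$ be the quantization of the canonical Poisson module of $\Pi$. Then
formula (\ref{Phi}) below defines an isomorphism of $\cA$-bimodules
$$
\Phi:\ Q(K_X)\ \stackrel{\sim}{\longrightarrow}\ \om_\cA\,.
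$$
It reduces to the identity of $K_X$ modulo $\mm$ and commutes with change of
the base $R$.
\end{teo}

We prove it in Section \ref{proof}. Together with Propositions \ref{trivial}
and \ref{inverse} it gives the following.

\begin{cor}
\label{affine}
For a star product algebra $A$ on any smooth affine variety,
$$
U_A\cong\G(X,Q^{-1}(K_X))\,.
$$
If $\Pi$ is an ordinary formal Poisson structure and $X$ has a volume form with
modular vector field $v$, then $U_A^{-1}$ has a free generator $e$ with
$ea=\exp(\cD_v)(a)\,e$. $\Box$
\end{cor}

The second assertion, for $R=\bbC[[\h]]$, is \cite[Theorem 2]{D}.

\medskip\noindent
{\bf Remark.} Let $X$ be a compact complex manifold and $R=\bbC[[\h]]$. By
\cite[Section 3.3]{KS}, the functor $\om_\cA[d]\otimes_\cA-$ is a Serre functor
over $R$ for the bounded derived category of coherent $\cA$-modules. Theorem
\ref{main} identifies it with $Q(K_X)[d]\otimes_\cA-$.

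\section{Criterion of triviality for the powers of $\om_\cA$}

\begin{teo}
\label{order}
Keep the notation of Theorem \ref{main} and let $n\in\bbZ$. Bimodule maps
$\cA\to\om_\cA^{\otimes n}$ correspond bijectively to Poisson sections of
$K_X^n$, and corresponding elements have the same reduction modulo $\mm$. In
particular, $\om_\cA^{\otimes n}\cong\cA$ if and only if $K_X^n$ is Poisson
trivial. If $X$ is affine, then
$$
HH^\bullet(A,\om_A^{\otimes n})\cong HP^\bullet(\Pi,K_X^n)\,.
$$
\end{teo}

For $n=-1$ and affine $X$ with trivial $K_X$, the criterion is
\cite[Theorem 3]{D}.

\medskip\noindent
{\bf Proof.} By Theorem \ref{main} we may replace $\om_\cA^{\otimes n}$ by
$Q^n(K_X)$. Apply the chain map $\cK_1^{\tPi}$ to polyvector fields of weight
$n$, and restrict the resulting operators to arguments of weight zero. By Lemma
\ref{graphs} this kills the polyvector fields divisible by $\pa_s$. We obtain a
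chain map from the complex computing $HP^\bullet(\Pi,K_X^n)$ to the complex $E$
of global forms with values in normalized polydifferential operators from
$\cJ_R$ to $t^n\cJ_R$. The differential of $E$ is defined by $(\dia,\n,B)$.
Reduce modulo $\mm$ and filter by the degree in $\Om$. The associated graded
map is the HKR map, so our map is a quasi-isomorphism. In degree zero it is the
identity modulo $\mm$.

Now $H^0(E)$ consists of the elements $z$ of weight $n$ which satisfy $\n z=0$
and commute with $\cJ_R$. Each of them defines a bimodule map. Conversely, a
bimodule map is a family $z_\al\in Q^n(K_X)(\al,\al)$ with
$z_\al\dia a=a\dia z_\be$ for $a\in\cA(\al,\be)$. The fiberwise differential
operator $[z_\al,\cdot\,]_\dia$ kills $\cA(\al,\al)$. By Proposition \ref{dict}
this is, up to an invertible operator, the sheaf of jets of all functions. So
the operator vanishes on $\cJ_R$. Hence $\n z_\al=0$, and taking $a$ invertible
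gives $z_\al=z_\be$. This proves the first assertion. The second follows, since
a map $\cA\to Q^n(K_X)$ is invertible exactly when its reduction is.

If $X$ is affine, a global object lets us assume that $B=0$ and $A=\ker\n$. The
$\n$-flat cochains of degree zero in $\Om$ form an $R$-flat complex. It maps to
$E$ and to the Hochschild complex of $A$ with coefficients in $Q^n(K_X)$.
Modulo $\mm$ both maps are quasi-isomorphisms, by the Fedosov resolution and
the HKR theorem. This gives the last assertion. $\Box$

\begin{cor}
\label{pfaffian}
Let $R=\bbC[[\h]]$ and $d=2k$. Suppose that the first order Poisson bracket
$\pi_1$ of $\cA$ is generically nondegenerate. Then $\om_\cA$ is isomorphic to
a two-sided ideal of $\cA$, and the quotient is a flat deformation of the
structure sheaf of the anticanonical divisor $\{\pi_1^k=0\}$. If $\pi_1$ is
symplectic, then $\om_\cA\cong\cA$.
\end{cor}
{\bf Proof.} Write $\Pi=\pi+\xi+b$. The fiberwise top polyvector
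$\h^{-k}\pi^k$ may be viewed as an element of weight $-1$, on which vector
fields act through $\ka$ by Lie derivatives. By the Maurer--Cartan equation,
$\pi$ is preserved by $D+\xi$ and by fiberwise Hamiltonian vector fields. So
$\h^{-k}\pi^k$ is a Poisson section of $K_X^{-1}$. Theorem \ref{order} gives a
bimodule map $\om_\cA\to\cA$ with reduction $\pi_1^k:K_X\to\cO_X$. The
reduction is injective, so the map is injective and its cokernel has no
$\h$-torsion. $\Box$

\section{Proof of Theorem \ref{main}}
\label{proof}

Let $\Pi=\pi+\xi+b$, and let $(\dia,\n,B)$ be the triple of $\cK_*(\ka\Pi)$.
For a function $a$ of $(y,s)$ put
$$
\sigma(a)=\sum_{n\ge0}\frac1{n!}\,\cS_n(\ka\pi,\dots,\ka\pi;a)\,.
$$
By property 1 in Theorem \ref{formality}, $\sigma$ is a fiberwise differential
operator which preserves weights, does not depend on the frame, and is the
identity modulo $\mm$.

Recall that $t\cJ$ is the sheaf of fiberwise top forms. For a fiberwise
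differential operator $P=\sum_Ip_I\pa_y^I$ from $\cJ_R$ to $t\cJ_R$, put
$\langle P\rangle=\sum_I(-\pa_y)^Ip_I$. This is again a fiberwise top form, and
\begin{equation}
\label{rules}
\langle\pa_{y^i}\circ P\rangle=0\,,\qquad
\langle P\circ P'\rangle=\langle P\rangle\cdot P'\,,\qquad
\langle\dd\circ P-P\circ\dd\rangle=\dd\langle P\rangle\,.
\end{equation}
Here $P'$ is an operator on $\cJ_R$, acting by the fiberwise version of
(\ref{right}). For $q\in t\cJ_R$ we define
\begin{equation}
\label{Phi}
\Phi(q)=\big\langle\,x\mapsto\sigma(q\dia x)\,\big\rangle\,,\qquad x\in\cJ_R\,.
\end{equation}
The operator $\Phi$ is independent of the frame and commutes with base change.
It is the identity modulo $\mm$, hence invertible. The remaining verifications
are local, so we fix a frame.

\medskip\noindent
{\bf Step 1: two identities for $\sigma$.} The element
$$
\Xi=\ka(\La+\Pi)=\ka\pi+\zeta+b\,,\qquad\zeta=\ka(\La+\xi)\,,
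$$
satisfies the Maurer--Cartan equation for the differential $\dd$. Therefore
$$
F=\sum_{n\ge0}\frac1{n!}\,\cS_n(\Xi,\dots,\Xi;\,\cdot\,)
$$
is an $\Om$-linear chain map which preserves weights. Its source consists of
forms with values in fiberwise Hochschild chains. By (\ref{push}), the
differential there has three components: the Hochschild boundary of $\dia$, the
connection $\n$, and the insertion of $B$. They raise the degree in $\Om$ by
$0$, $1$ and $2$. The target consists of forms with values in fiberwise
exterior forms in $(y,s)$, with the differential $\dd+\cL_\Xi$.

For functions $a,a'$ of $(y,s)$, expand according to the degree in $\Om$:
$$
F(a)=\sigma(a)+\eta_1(a)+\cdots\,,\qquad
F(a\otimes a')=\eta_2(a,a')+\cdots\,.
$$
Both $\eta_1$ and $\eta_2$ are polydifferential operators with values in
fiberwise $1$-forms. Their coefficients lie in $\Om^1$ and $\Om^0$
respectively. Take the component of degree $0$ in $\Om$ of the chain map
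identity for $a\otimes a'$, and the component of degree $1$ of the identity for
$a$. We get
\begin{align}
\sigma(a\dia a'-a'\dia a)&=\pm\cL_{\ka\pi}\,\eta_2(a,a')\,,\label{id1}\\
\sigma(\n a)-\dd\sigma(a)&=\cL_\zeta\,\sigma(a)\pm\cL_{\ka\pi}\,\eta_1(a)\,.
\label{id2}
\end{align}
Suppose that the total weight is one and that the arguments depend on
$x\in\cJ_R$ through a differential operator. By Lemma \ref{exact}, each right
hand side then has the form $\sum_i\pa_{y^i}P^i(x)$ with differential operators
$P^i$. So it is killed by $\langle\,\cdot\,\rangle$.

\medskip\noindent
{\bf Step 2: products.} Let $a,a'\in\cJ_R$. Apply (\ref{id1}) to the pair
$(a,\ q\dia a'\dia x)$. With (\ref{rules}) this gives
\begin{equation}
\label{prod}
\Phi(a\dia q\dia a')
=\big\langle x\mapsto\sigma(q\dia a'\dia x\dia a)\big\rangle
=\Phi(q)\cdot(l_{a'}r_a)\,.
\end{equation}

\medskip\noindent
{\bf Step 3: connections.} On $\cJ_R$ write $\n=\dd+\G$, where $\G$ is a
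$1$-form with values in differential operators. Let $P(x)=\sigma(q\dia x)$. By
(\ref{id2}) and the Leibniz rule, modulo terms killed by
$\langle\,\cdot\,\rangle$ we have
$$
\dd(P(x))-P(\dd x)\equiv\sigma(\n(q\dia x))-\sigma(q\dia\dd x)
=\sigma(\n q\dia x)+P(\G x)\,.
$$
Hence $\dd\Phi(q)=\Phi(\n q)+\Phi(q)\cdot\G$. Now let $\al,\be$ be objects over
a small open set. On $\cJ_R$ we have $\n_{\be\al}=\dd+\G_{\be\al}$, with
$\G_{\be\al}=\G+l_\be-r_\al$. Using (\ref{prod}) we obtain
\begin{equation}
\label{conn}
\Phi(\n_{\al\be}\,q)=\dd\Phi(q)-\Phi(q)\cdot\G_{\be\al}\,.
\end{equation}

\medskip\noindent
{\bf Step 4: flat sections.} By (\ref{conn}), $\Phi$ maps $Q(K_X)(\al,\be)$
bijectively onto the sheaf of fiberwise top forms $\mu$ satisfying
$\dd\mu=\mu\cdot\G_{\be\al}$. Choose $g$ with $g\n_{\be\al}g^{-1}=D$, as in
Proposition \ref{dict}. Then $x\mapsto gx$ is a chart
$\cA(\be,\al)\cong\cO_R$, and $\La=g\,\dd(g^{-1})+g\G_{\be\al}g^{-1}$. For
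$\mu'=\mu\cdot g^{-1}$ our equation becomes $\dd\mu'=\mu'\cdot\La$. A vector
field acts from the right as minus its Lie derivative, so this says $D\mu'=0$.
In other words, $\mu'$ is the jet of a section of $(K_X)_R$.

The action (\ref{right}) commutes with taking jets. So a change of the chart
$g$ changes this section by exactly the gluing rule for $\cA(\be,\al)^\vee$. We
have obtained an isomorphism
$$
Q(K_X)(\al,\be)\ \cong\ \cA(\be,\al)^\vee=\om_\cA(\al,\be)
$$
which is independent of $g$. For the same reason, (\ref{prod}) with $a,a'$
morphisms of $\cA$ says that these isomorphisms form a map of bimodules.
Theorem \ref{main} follows. $\Box$

\section{Singular varieties}

Let $X$ now be an irreducible affine variety of dimension $d$, possibly
singular. Let $A$ be a complete flat $R$-algebra with $A/\mm A=\cO(X)$. Ore
localization modulo each $\mm^N$ turns $A$ into a sheaf of algebras on $X$. On
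a smooth affine variety, every flat deformation is isomorphic to a star
product, and every equivalence of star products is a differential operator
\cite{Y2}. So the restriction $\cA$ of this sheaf to the smooth locus $X_\reg$
is a deformation in our sense. Let $\Pi$ represent its Kontsevich class.

\begin{teo}
\label{sing}
If $X$ is normal and Cohen--Macaulay, then $HH^i(A,A\otimes_RA)=0$ for $i<d$,
and there is an isomorphism of $A$-bimodules
$$
U_A\ \cong\ \G\big(X_\reg,\,Q^{-1}(K_{X_\reg})\big)\,.
$$
If $X$ is normal and Gorenstein, then the groups with $i>d$ vanish as well, the
bimodule $U_A$ is invertible, and $U_A\cong A$ if and only if $\Pi$ is
unimodular.
\end{teo}
{\bf Proof.} Assume first that $R$ is Artinian. The variety $X\times X$ is
Cohen--Macaulay and its diagonal $Y$ has codimension $d$. This gives the
vanishing for $i<d$ modulo $\mm$, hence over $R$.

Write $X_\reg$ as a union of principal open sets $X_{f_1},\dots,X_{f_r}$. For
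$I\subset\{1,\dots,r\}$ let $A_I$ be the localization of $A$ to
$X_I=\bigcap_{j\in I}X_{f_j}$, with $A_\emptyset=A$. Form the augmented \v Cech
complex
$$
M^k=\bigoplus_{|I|=k}A_I\otimes_RA_I\,,\qquad k\ge0\,.
$$
Modulo $\mm$ it computes the local cohomology of $\cO_{X\times X}$ along the
common zero set $W$ of the functions $f_j\otimes f_j$. So the total Hochschild
complex $C^\bullet(A,M^\bullet)$ reduces modulo $\mm$ to
$$
{\rm RHom}(\cO_Y,{\rm R}\G_W\cO_{X\times X})
={\rm RHom}(\cO_Y,{\rm R}\G_{W\cap Y}\cO_{X\times X})\,.
$$
The set $W\cap Y$ is the singular locus of $X$. By normality it has codimension
at least $d+2$ in $X\times X$. By the Cohen--Macaulay property, the displayed
complex has no cohomology in degrees below $d+2$. The same then holds for the
$R$-flat complex $C^\bullet(A,M^\bullet)$. Consequently
$$
U_A\ \cong\ H^d\big(C^\bullet(A,M^{\ge1}[1])\big)\,.
$$

For $I\ne\emptyset$, the restriction map
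$C^\bullet(A_I,A_I\otimes_RA_I)\to C^\bullet(A,A_I\otimes_RA_I)$ is a
quasi-isomorphism, since it is one modulo $\mm$. By Proposition \ref{inverse}
these complexes have cohomology only in degree $d$, equal to
$\G(X_I,\om_\cA^{-1})$ compatibly with restriction. Thus
$U_A\cong\G(X_\reg,\om_\cA^{-1})$. All the maps respect the inner bimodule
structure, and Theorem \ref{main} gives the stated formula. For general $R$ we
take the inverse limit over $R/\mm^N$. No $\varprojlim^1$ term appears, because
the cohomology in degrees below $d$ vanishes.

If $X$ is Gorenstein, then ${\rm Ext}^i(\cO_Y,\cO_{X\times X})$ is zero for
$i\ne d$, and for $i=d$ it is the inverse of the dualizing line bundle. So the
other groups vanish over $R$, and $U_A$ is a flat deformation of this line
bundle, hence invertible. A central generator of $U_A$ then restricts to a
central generator of $\om_\cA^{-1}$, and $\Pi$ is unimodular by Theorem
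\ref{order}. Conversely, if $\Pi$ is unimodular, then
$U_A\cong\G(X_\reg,\cA)$. The map $A\to\G(X_\reg,\cA)$ is an isomorphism for
$R=\bbC$ by normality. It is one in general by induction on the length of $R$
and passage to the limit. $\Box$

\medskip
For example, let $X$ be normal and Gorenstein, and let $A$ be a deformation
over $\bbC[[\h]]$ whose first order bracket is symplectic on $X_\reg$. Then
$U_A\cong A$ by Corollary \ref{pfaffian}. This covers all formal quantizations
of affine symplectic singularities.

\medskip\noindent
{\bf Example.} Without normality, the Kontsevich class on $X_\reg$ does not
even determine whether $U_A\cong A$. Let $S=\bbC[u^2,u^3]$ and
$X={\rm Spec}\,S[x]$. This is a hypersurface, so it is Gorenstein. For a
derivation $\delta$ of $S[[\h]]$ divisible by $\h$, let $A_\delta$ be the
completed Ore extension with $[x,f]=\delta(f)$. Take
$$
\delta_1=\h u^2\pa_u\,,\qquad\delta_2=\h(u^2+\h u)\pa_u\,.
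$$
On $\{u\ne0\}$, the coordinates $z_1=-1/u$ and $z_2=-\h^{-1}\log(1+\h/u)$ agree
modulo $\h$ and satisfy $\delta_i(z_i)=\h$. So the two deformations are
isomorphic over $X_\reg$.

To compute $U_A$ for $A=A_\delta$, work modulo $\h^N$ and use the exact
sequence
$$
0\to A\otimes_SA\to A\otimes_SA\to A\to0\,,
$$
whose first map sends $1\otimes1$ to $x\otimes1-1\otimes x$. It presents $U_A$
as the quotient of $A\otimes_SU_S\otimes_SA$ by the relations
$x\eta-\eta x=\delta(\eta)$, where $\eta\in U_S$. Hence $U_A=U_S\otimes_SA$.
Here $U_S=S\,u^2\pa_u$ is the inverse of the dualizing module $S\,u^{-2}\dd u$
of the cusp, and $\delta$ acts on it by the Lie bracket.

Pass to the limit over $N$. An element of $U_A$ which commutes with $S$ does
not involve $x$, as one sees from the lowest order in $\h$ at which $x$ would
occur. So the central elements are the $\eta\in U_S[[\h]]$ with
$[\delta,\eta]=0$. Such an $\eta$ is a $\bbC[[\h]]$-multiple of $\delta/\h$.
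Now $\delta_1/\h$ generates $U_S$, whereas no nonzero $\bbC[[\h]]$-multiple of
$\delta_2/\h$ lies in $U_S[[\h]]$. Thus $U_A\cong A$ for $\delta_1$ and
$U_A\not\cong A$ for $\delta_2$.

\section{Concluding remarks}

In the unimodular case, a central section of $\om_\cA$ is a trace density. So
the case $n=1$ of Theorem \ref{order} is related to the results on traces in
\cite{FS}, \cite{D1} and \cite{WC}. A. Karabegov \cite{Ka} attaches a modular
automorphism to a formal density and shows that its logarithm deforms the
modular vector field. In our terms a density is a generator of $\om_\cA$. The
relation between Serre functors and anticanonical curves, which Corollary
\ref{pfaffian} gives for formal deformations in every even dimension, appears
for noncommutative surfaces in the work of E. Rains \cite{R}.

The proofs use only the properties listed in Theorem \ref{formality}, and never
the values of the weights. They therefore apply to any pair $(\cK,\cS)$ with
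these properties.

Two questions are not settled here. First, we have not shown that Van den
Bergh's duality isomorphism corresponds, under the formality maps for cochains
and chains, to the Poisson duality of \cite{ELW}. This question is raised at
the end of \cite{D}. Second, for a variety which is not normal or not
Cohen--Macaulay we give no description of the dualizing complex. The example in
Section 7 shows that, without normality, a description must use data at the
singular points.

\section*{Appendix. Algebroids and Maurer--Cartan elements}

We prove Proposition \ref{dict} by the jet method of \cite{BGNT}. Every choice
below is made by induction on the powers of $\mm$.

Let $(\dia,\n,B)$ be a Maurer--Cartan triple and $V$ a small open set. For any
$\al$, the form $G=B+\n\al+\al\dia\al$ satisfies $\n G+[\al,G]_\dia=0$. So its
lowest term is $D$-closed, and it can be removed by changing $\al$, since
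$H^2(V,\cO)=0$. Thus objects exist.

For two objects, $\n_{\al\be}$ is flat and congruent to $D$. The obstructions
to conjugating it to $D$ lie in the first cohomology of $V$ with coefficients
in differential operators of bounded order, which vanishes. This gives $g$, and
$g^{-1}(1)$ is an isomorphism between the two objects. Two choices of $g$
differ by a $D$-flat operator, that is, by the jet of a differential operator.
In the same way the compositions become jets of bidifferential operators. So
the algebroid is a deformation.

Conversely, let $\cA$ be presented on a locally finite cover $\{V_i\}$. Let
$\cJ(i,j)$ be the sheaf of jets of $\cA(i,j)$ with coefficients in $\Om^0$. It
has a flat connection $D_{ij}$, and the compositions extend to jets. As
$\check H^2(\cJ)=0$, we can choose $e_{ij}\in\cJ(i,j)$, congruent to $1$, with
$e_{ij}e_{jk}=e_{ik}$. These elements identify all the $\cJ(i,j)$ with a single
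sheaf of algebras. It is glued from copies of $\cJ_R$ by fiberwise differential
operators preserving the unit. Since $\check H^1(\cC)=0$, it is isomorphic to
$(\cJ_R,\dia)$ for a bidifferential product $\dia$. The connections now satisfy
$$
D_{ik}(x\dia x')=D_{ij}x\dia x'+x\dia D_{jk}x'\,.
$$
Hence $D_{ij}(1)$ is a \v Cech cocycle, and $D_{ij}(1)=\al_i-\al_j$ for some
$\al_i\in\mm\Om^1(\cJ)_R$. The same identity shows that
$$
\n x=D_{ij}x-\al_i\dia x+x\dia\al_j
$$
is independent of $i,j$ and is a derivation. Put
$G_i=\n\al_i+\al_i\dia\al_i$. Flatness of $D_{ij}$ reads
$\n^2x+G_i\dia x-x\dia G_j=0$. Taking $x=1$, we see that the forms $-G_i$ glue
to a form $B$. Then $\n^2=[B,\cdot\,]_\dia$, and
$$
\n B=-[B+\n\al_i,\al_i]_\dia=[\al_i\dia\al_i,\al_i]_\dia=0\,.
$$
The $\al_i$ are objects for this triple, and $\n_{\al_i\al_j}=D_{ij}$. So the
algebroid of the triple is equivalent to $\cA$.

Finally, the gauge group of $\mm\mc_R$ is generated by elements of two kinds.
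Fiberwise differential operators transport a triple isomorphically. A $1$-form
$\al$ replaces $(\n,B)$ by $(\n+[\al,\cdot\,]_\dia,\ B+\n\al+\al\dia\al)$,
which only translates the objects. So gauge equivalent triples have equivalent
algebroids. An $L_\infty$ quasi-isomorphism induces a bijection on gauge
classes of Maurer--Cartan elements \cite[Section 4]{K}. Hence every triple is
gauge equivalent to some $\cK_*\Pi$. $\Box$

\begin{thebibliography}{99}

\bibitem{BGNT} P. Bressler, A. Gorokhovsky, R. Nest and B. Tsygan,
Deformation quantization of gerbes, Adv. Math. {\bf 214} (2007), 230--266.

\bibitem{BZ} J.-L. Brylinski and G. Zuckerman, The outer derivation of a
complex Poisson manifold, J. Reine Angew. Math. {\bf 506} (1999), 181--189.

\bibitem{BDW} H. Bursztyn, V. Dolgushev and S. Waldmann, Morita equivalence and
characteristic classes of star products, J. Reine Angew. Math. {\bf 662}
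(2012), 95--163.

\bibitem{BW} H. Bursztyn and S. Waldmann, Bimodule deformations, Picard groups
and contravariant connections, K-Theory {\bf 31} (2004), 1--37.

\bibitem{D} V. Dolgushev, The Van den Bergh duality and the modular symmetry of
a Poisson variety, Selecta Math. {\bf 14} (2009), 199--228;
arXiv:math/0612288.

\bibitem{D1} V. Dolgushev, A formality theorem for Hochschild chains,
Adv. Math. {\bf 200} (2006), 51--101; arXiv:math/0402248.

\bibitem{ELW} S. Evens, J.-H. Lu and A. Weinstein, Transverse measures, the
modular class and a cohomology pairing for Lie algebroids, Quart. J. Math.
{\bf 50} (1999), 417--436.

\bibitem{FS} G. Felder and B. Shoikhet, Deformation quantization with traces,
Lett. Math. Phys. {\bf 53} (2000), 75--86.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, {\it $D$-modules, perverse
sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{JSW} B. Jur\v co, P. Schupp and J. Wess, Noncommutative line bundle
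and Morita equivalence, Lett. Math. Phys. {\bf 61} (2002), 171--186.

\bibitem{Ka} A. Karabegov, On the inverse mapping of the formal symplectic
groupoid of a deformation quantization, arXiv:math/0403488.

\bibitem{KS} M. Kashiwara and P. Schapira, Deformation quantization modules,
Ast\'erisque {\bf 345} (2012); arXiv:1003.3304.

\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds,
Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem{K1} M. Kontsevich, Deformation quantization of algebraic varieties,
Lett. Math. Phys. {\bf 56} (2001), 271--294.

\bibitem{P} A. Polishchuk, Algebraic geometry of Poisson brackets,
J. Math. Sci. {\bf 84} (1997), 1413--1444.

\bibitem{R} E. Rains, The birational geometry of noncommutative surfaces,
arXiv:1907.11301.

\bibitem{Sh} B. Shoikhet, A proof of the Tsygan formality conjecture for
chains, Adv. Math. {\bf 179} (2003), 7--37.

\bibitem{VB} M. Van den Bergh, A relation between Hochschild homology and
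cohomology for Gorenstein rings, Proc. Amer. Math. Soc. {\bf 126} (1998),
1345--1348; erratum, {\bf 130} (2002), 2809--2810.

\bibitem{Wb} C. Weibel, Homotopy algebraic $K$-theory, Contemp. Math. {\bf 83}
(1989), 461--488.

\bibitem{W} A. Weinstein, The modular automorphism group of a Poisson manifold,
J. Geom. Phys. {\bf 23} (1997), 379--394.

\bibitem{WC} T. Willwacher and D. Calaque, Formality of cyclic cochains,
Adv. Math. {\bf 231} (2012), 624--650.

\bibitem{Y1} A. Yekutieli, Twisted deformation quantization of algebraic
varieties, Adv. Math. {\bf 268} (2015), 241--305.

\bibitem{Y2} A. Yekutieli, Deformations of affine varieties and the Deligne
crossed groupoid, J. Algebra {\bf 382} (2013), 115--143.

\end{thebibliography}

\end{document}
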